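\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\bf Convex bodies whose projections or sections\\ have symmetries without an axis}
\author{Claude}
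\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2\le k<n$ and let $K\subset\R^n$ be a convex body such that, for every $k$-dimensional projection of $K$, no direction is invariant under all affine symmetries of that projection. We prove that $K$ is an ellipsoid if $k\ge3$. For $k=2$ we show that there are exactly two families of such bodies, one given by quartic forms and one by cubic forms. We obtain the corresponding classification for central sections and linear symmetries. No regularity or central symmetry is assumed, and the hypothesis on the symmetries cannot be weakened. This settles questions of Myroshnychenko, Ryabogin and Saroglou on completely symmetric projections. In particular, a real Banach space of dimension greater than $k\ge3$, all of whose $k$-dimensional subspaces have an irreducible isometry group, is a Hilbert space.
\end{abstract}

\section{Introduction}

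We use $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and the norm of $\R^n$, $\Sph^{n-1}$ for the unit sphere, and $G_{n,k}$ for the Grassmannian of $k$-dimensional subspaces. Lines, planes and hyperplanes always pass through the origin. If $K$ is a convex body, then $h_K$ is its support function and $K|H$ is its orthogonal projection onto $H$. When the origin is interior to $K$, its Minkowski functional is $\|\cdot\|_K$. Quadratic, cubic and quartic forms are homogeneous polynomials of the corresponding degree.

A convex body is {\it completely symmetric} if its centroid is the origin and the orthogonal maps preserving it act irreducibly. Cubes and regular simplices are examples. The following problem is posed in \cite[Section 4]{MRS}, where the version for sections is also raised.

\begin{problem}\label{prob}
Suppose that all projections of a convex body $K\subset\R^n$, $n\ge3$, are linear or affine images of completely symmetric bodies. Must $K$ be an ellipsoid?
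\end{problem}

The known results concern Euclidean symmetries.

\begin{oldtheorem}[\cite{MRS}]\label{thmA}
A convex body in $\R^n$, $n\ge3$, whose hyperplane projections (or central hyperplane sections) are all completely symmetric is a ball.
\end{oldtheorem}

\begin{oldtheorem}[\cite{MRS2}]\label{thmB}
If every $2$-dimensional projection of a convex body in $\R^n$, $n\ge3$, is invariant up to translation under a rotation of order at least $4$, then the body is a ball. For rotations of order $3$, the bodies with $h_K(x)=|x|+\varepsilon x_1x_2x_3/|x|^2$, $\varepsilon$ small, are counterexamples.
\end{oldtheorem}

The proof of Theorem \ref{thmA} uses only that certain functions on the equators are isotropic. Purnaras and Saroglou \cite{PS} found a local version of that argument, by interpreting isotropic equators as umbilics of a zonoid. Isotropy alone cannot decide Problem \ref{prob}, since every convex body has an isotropic affine image. Even the Euclidean problem in which translations are allowed \cite[Question 1.1]{MRS2} was left open for projections of dimension at least $3$. Other results on symmetries of sections, such as \cite{AZ,Za}, deal with reflections and with rotations about an axis.

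We solve Problem \ref{prob} under a hypothesis much weaker than irreducibility. Call a compact group of linear maps {\it axis-free} if no line is invariant under it.

\begin{theorem}\label{thm-proj}
Let $2\le k\le n-1$ and let $K\subset\R^n$ be a convex body. Consider the following property: for every $H\in G_{n,k}$, the linear parts of the affine symmetries of $K|H$ form an axis-free group.
\begin{enumerate}[i)]
\item If $k\ge3$, then $K$ has this property if and only if it is an ellipsoid.
\item If $k=2$, then $K$ has this property if and only if, after a translation,
$$h_K=P^{1/4}\qquad\text{or}\qquad h_K=\sqrt Q+C/Q,$$
where $P$ and $Q$ are positive definite quartic and quadratic forms and $C$ is a cubic form.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-sec}
Let $2\le k\le n-1$ and let $K\subset\R^n$ be a convex body with the origin in its interior. The group of linear symmetries of $K\cap H$ is axis-free for every $H\in G_{n,k}$ if and only if either $k\ge3$ and $K$ is an origin-symmetric ellipsoid, or $k=2$ and $\|\cdot\|_K^4$ is a quartic form.
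\end{theorem}

Thus Problem \ref{prob} has an affirmative answer for projections of any fixed dimension $k\ge3$, and so does \cite[Question 1.1]{MRS2}. For $k=2$ the answer is negative, and Theorem \ref{thm-proj} lists all counterexamples. The two examples below show that nothing more can be expected.

\begin{example}\label{ex1}
On $\R^{n-1}\times\R$ consider the norm $(|y|^4+t^4)^{1/4}$. The isometry group of each $k$-dimensional subspace contains a conjugate of $O(k-1)\times O(1)$. Hence it contains a conjugate of every compact subgroup of $GL(k)$ that has an invariant line.
\end{example}

\begin{example}\label{ex2}
Every positive definite binary quartic form has, in suitable coordinates, the symmetries of a square (see Section 2). So every $2$-dimensional subspace of $L_4$ has a $1$-symmetric basis. Norms whose fourth power is a polynomial were studied by Reznick \cite{Re}.
\end{example}

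We can therefore say exactly which symmetry groups of subspaces characterize Hilbert spaces.

\begin{corollary}\label{cor}
For a compact group $G\subseteq O(k)$, $k\ge2$, the following are equivalent.
\begin{enumerate}[i)]
\item Every real Banach space of dimension greater than $k$, in which the isometry group of each $k$-dimensional subspace contains a linear conjugate of $G$, is a Hilbert space.
\item $G$ is axis-free and, if $k=2$, it is not contained in the symmetry group of a square.
\end{enumerate}
\end{corollary}

For instance, if $k\ge3$, it suffices that every $k$-dimensional subspace have a $1$-symmetric basis, or an isometry whose square is $-I$.

These statements are related to Banach's isometric conjecture, in which all $k$-dimensional subspaces are assumed to be isometric to each other. After \cite{AMU,Gr,BHJM,IMN} and other work, its real case was completed by Lu and Yang \cite{LY}. Here different subspaces need not be isometric, and their symmetry groups may jump, so there is no principal bundle to start from.

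Our substitute is the following observation. If a hyperplane $H$ is turned about a plane $E\subset H$, it continues to contain $E$. A symmetry of $H$ moves $E$ to another position, about which $H$ can be turned as well. If $E$ contains no invariant subspace, these motions span all directions, so $H$ can be moved at will while retaining a copy of $E$. A degree computation then shows that $E$ is Euclidean. This reduces the problem to polynomials, which we treat by examining extremal planes.

Two ingredients are adapted from \cite{LY}: the use of finitely many moments to detect symmetries, and the idea that a degree formula forces powers of a norm to be polynomials. In \cite{LY} the formula is applied to a Lipschitz family of exact isometries. No such family is available here, and much of Section 3 is devoted to doing without one. First order variations of sections were used in \cite{IMN}, and the topological obstruction in Section 4 is of the kind used in \cite{AMU,Gr}. We do not treat complex spaces, or affine symmetries of sections that move the origin.

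Section 2 contains background material. Section 3 gives the transport and degree arguments. In Section 4 we reduce the problem to polynomials, and in Section 5 we prove the main results.

\section{Preliminaries and notation}

We refer to \cite{Sc} for convex bodies and to \cite{EG} for Rademacher's theorem, Vitali's covering theorem and the coarea formula.

Fix a convex body $K\subset\R^n$, $n\ge3$, and write
$$h=h_K=N+p,$$
where $N$ is even and $p$ is odd. Then $N$ is a norm. For a subspace $H$, set
$$\Aut(H)=\{\gamma\in GL(H):\ h\circ\gamma-h\text{ is linear on }H\}.$$
This group preserves $N|_H$, so it is compact. It consists of the adjoints of the linear parts of the affine symmetries of $K|H$. Thus the property in Theorem \ref{thm-proj} says that $\Aut(H)$ is axis-free for all $H\in G_{n,k}$. It passes from $h$ to $N$ and to restrictions of $h$ to subspaces. It is unaffected by a linear change of variables or by adding a linear function to $h$.

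The {\it profile} of a linear map $\iota:\R^2\to\R^n$ is the function $h\circ\iota$, minus the linear function given by its first Fourier harmonics on the unit circle. Profiles are compared in the uniform norm on this circle.

A plane $E$ is {\it rotational} if $\Aut(E)$ is axis-free. A closed subgroup of $O(2)$ is axis-free exactly when it contains a rotation other than $\pm I$. Passing to a power of this rotation, we see that $E$ is rotational if and only if $\Aut(E)$ contains a map $\gamma$ with $\det\gamma=1$ and $|\tr\gamma|\le1$. This is a property of the profile of a parametrization of $E$. It is preserved under limits of profiles of injective maps, provided the limit is again such a profile, because the maps $\gamma$ remain bounded.

A function on $\R^n$ that is a homogeneous polynomial of degree $d$ on every plane is a homogeneous polynomial of degree $d$. Indeed, it is a polynomial of degree at most $d$ in each variable separately.

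\begin{lemma}\label{l-pencil}
Let $F_1$ be a norm on $\R^n$ and $F_2$ a real function. If $(F_1+tF_2)^4$ is a quartic form for all $t$ in an interval, then $F_2/F_1$ is constant.
\end{lemma}
\begin{proof}
All the products $F_1^{4-j}F_2^j$ are quartic forms. So, unless $F_2=0$, we can write $F_2/F_1=R/S$ with coprime homogeneous polynomials of equal degree. From $F_2^4S^4=F_1^4R^4$ we see that $S^4$ divides $F_1^4$. Hence $S$ has degree at most $1$ and no nontrivial real zero, so it is constant.
\end{proof}

We next recall the normal form of a positive definite binary quartic form. It is a product of two positive definite quadratic forms. Diagonalizing these simultaneously and rescaling, we obtain a complex coordinate $z$ in which the quartic equals
\begin{equation}\label{normal}
|z|^4+\lambda\re z^4,\qquad 0\le\lambda<1.
\end{equation}
The quartic is the square of a quadratic form exactly when $\lambda=0$. If $\lambda>0$, its linear symmetries preserve the only inner product (up to a factor) invariant under $z\mapsto iz$, so they are the eight symmetries of a square. The number $\lambda$ is a continuous linear invariant. Since (\ref{normal}) equals $(1+\lambda)(x_1^4+x_2^4)+(2-6\lambda)x_1^2x_2^2$, convexity implies $\lambda\le1/3$, and $\lambda=1/3$ corresponds to $x_1^4+x_2^4$.

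To first order, the substitution $z\mapsto z+\delta\bar z$ adds to (\ref{normal}) the term
\begin{equation}\label{shear}
(2\bar\delta+2\lambda\delta)z^3\bar z+\text{its conjugate}.
\end{equation}
Taking rotations and dilations into account as well, the inverse function theorem shows that $\lambda$ is smooth where it is positive, with differential at (\ref{normal}) given by
\begin{equation}\label{dlambda}
d\lambda\Big(\sum c_{jl}z^j\bar z^l\Big)=2\re c_{40}-\lambda c_{22}.
\end{equation}

The last lemma of this section is a form of the slice theorem. Given a hyperplane $H$, an inner product on $H$ and a vector $e\notin H$, we parametrize the nearby hyperplanes by
$$H_\ell=\{x+\langle\ell,x\rangle e:\ x\in H\},\qquad \ell\in H.$$

\begin{lemma}\label{l-slice}
Let $G=\Aut(H)$. For small $\ell$ there are $B_\ell\in GL(H)$ and $t_\ell\in H$, Lipschitz in $\ell$, with $B_0=I$ and the following property. Put
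$$L_\ell x=B_\ell x+\langle\ell,B_\ell x\rangle e,\qquad f_\ell(x)=h(L_\ell x)-\langle t_\ell,x\rangle,\qquad G_\ell=L_\ell^{-1}\Aut(H_\ell)L_\ell .$$
Then $G_\ell\subseteq G$ and $f_\ell$ is $G_\ell$-invariant.

Moreover, for almost every $H$, the maps $B_\ell$ and $t_\ell$ are differentiable at $0$, and every small $\ell$ lies within $o(|\ell|)$ of some $\ell'$ with $G_{\ell'}=G$. In particular, $f_\ell\circ\gamma=f_\ell+o(|\ell|)$, uniformly for $\gamma\in G$ and on bounded sets.
\end{lemma}
We call a hyperplane {\it regular} if it has these additional properties.
\begin{proof}
Let $M_\ell\subset H$ be the convex body with centroid $0$ whose support function is $h(x+\langle\ell,x\rangle e)$ up to a linear function. Consider the polynomial
$$T_\ell(x)=\frac1{\operatorname{vol}M_\ell}\int_{M_\ell}(1+\langle\xi,x\rangle)^m\,d\xi,$$
which records the moments of order at most $m$. For $m\ge2$, the groups $\{\gamma:T_0\circ\gamma=T_0\}$ are compact and decrease with $m$. Their intersection is $G$, since the moments determine $M_0$. A decreasing sequence of compact Lie groups stabilizes, so we may fix $m$ for which this group is $G$.

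Let $\mathfrak m$ be a $G$-invariant complement of the Lie algebra of $G$ in $\operatorname{End}(H)$. In the space of polynomials of degree at most $m$, let $\mathcal N$ be a $G$-invariant complement of the tangent space at $T_0$ to the $GL(H)$-orbit of $T_0$. By the inverse function theorem,
$$T_\ell=(T_0+\nu)\circ\exp(-A)$$
for unique small $A\in\mathfrak m$ and $\nu\in\mathcal N$, which depend smoothly on $T_\ell$. Set $B_\ell=\exp A$, and let $t_\ell$ be the centroid of the body with support function $h\circ L_\ell$. Then $G_\ell$ is the invariance group of $f_\ell$, and it fixes $T_0+\nu$. By compactness, for small $\ell$ every element of $G_\ell$ is close to $G$, hence of the form $\gamma\exp(-A')$ with $\gamma\in G$ and $A'\in\mathfrak m$ small. Then $(T_0+\nu\circ\gamma)\circ\exp(-A')=T_0+\nu$, and uniqueness gives $A'=0$. Thus $G_\ell\subseteq G$.

Centroids and moments are locally Lipschitz functions of the hyperplane, so they are all differentiable at almost every $H$. Divide the hyperplanes into countably many classes, according to the dimension and the number of components of their groups. Almost every $H$ is a point of outer density of its class. If $H_{\ell'}$ is near $H$ and in the same class, then $G_{\ell'}\subseteq G$ forces $G_{\ell'}=G$. The last assertion follows because $f_\ell$ is Lipschitz in $\ell$.
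\end{proof}

\section{Moving a plane from one hyperplane to another}

\subsection{Infinitesimal transport}

\begin{lemma}\label{l-transport}
Let $H$ be regular. There are linear maps $\ell\mapsto A_\ell\in\operatorname{End}(H)$ and $\ell\mapsto b_\ell\in H$ with the following property. If $\gamma_1,\dots,\gamma_m\in G$ and $x,\ell_1,\dots,\ell_m\in H$ satisfy $\langle\ell_j,\gamma_jx\rangle=0$ for all $j$, and $\ell=\sum\ell_j$, then
\begin{equation}\label{transport}
f_{s\ell}\Big(x-s\sum_j\gamma_j^{-1}A_{\ell_j}\gamma_jx\Big)=f_0(x)-s\sum_j\langle b_{\ell_j},\gamma_jx\rangle+o(s)
\end{equation}
as $s\to0$. For fixed $m$, this is uniform for bounded $x$ and $\ell_j$.
\end{lemma}
\begin{proof}
Translate $K$ so that $t_0=0$; this does not change $f_\ell$. Write $B_\ell=I+A_\ell+o(|\ell|)$ and $t_\ell=b_\ell+o(|\ell|)$. Suppose that $\ell',\ell''=O(s)$, that $w$ is bounded and that $\langle\ell'',w\rangle=O(s^2)$. Then $L_{\ell'+\ell''}(w-A_{\ell''}w)=L_{\ell'}w+o(s)$, and so
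\begin{equation}\label{onestep}
f_{\ell'+\ell''}(w-A_{\ell''}w)=f_{\ell'}(w)-\langle b_{\ell''},w\rangle+o(s).
\end{equation}
Put $x_j=x-s\sum_{i\le j}\gamma_i^{-1}A_{\ell_i}\gamma_ix$ and $F_j=f_{s(\ell_1+\dots+\ell_j)}$. We apply (\ref{onestep}) with $\ell''=s\ell_j$ and $w=\gamma_jx_{j-1}$. Together with the approximate $G$-invariance of $F_j$ and $F_{j-1}$, this gives
$$F_j(x_j)=F_j(\gamma_jx_j)+o(s)=F_{j-1}(x_{j-1})-s\langle b_{\ell_j},\gamma_jx\rangle+o(s).$$
Summing over $j$ proves the lemma.
\end{proof}

\subsection{Approximate trivialization}

For the rest of Section 3, we assume that $k=n-1\ge3$ and that $\Aut(H)$ is axis-free for almost every hyperplane $H$. We also fix a plane that is {\it not} rotational, and let $\varphi^*$ be the profile of a parametrization of it.

Let $D=\{u\in\Sph^{n-1}:u_n\ge0\}$. When speaking of segments in $D$, we identify it with a $k$-dimensional ball by stereographic projection. For $u\in D$, define
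$$R_u:\R^k=\{x_n=0\}\to\R^n,\qquad R_ux=x-2\langle x,u\rangle u.$$
The hyperplane $R_u\R^k$ has normal $e_n-2u_nu$. It runs through all hyperplanes, depends locally diffeomorphically on $u$ in the interior of $D$, and equals $\R^k$ on $\partial D$.

Let $\V\cong\R^{2k}$ be the space of linear maps $\R^2\to\R^k$, and let $\V^\circ$ be the set of injective ones. Since $k\ge3$, the set $\V^\circ$ is connected. Denote by $\varphi_{u,\iota}$ the profile of $R_u\iota$. Take equally spaced points $y_1,\dots,y_J$ on the unit circle, with $J$ even, and set
$$\Psi:D\times\V\to\R^J,\qquad\Psi(u,\iota)=\big(\varphi_{u,\iota}(y_j)\big)_{j=1}^J .$$
This map is locally Lipschitz. Let $\cO$ be an open ball centered at $(\varphi^*(y_j))_j$, and let $2\cO$ be the concentric ball of twice the radius.

The even part of $\varphi_{u,\iota}$ is $N\circ R_u\iota$. Hence a bound on $\Psi$ gives a bound on $\iota$, and thus on the Lipschitz constant of the profile. We take $J$ large and then $\cO$ small. Then $\Psi^{-1}(\overline{2\cO})$ is a compact subset of $D\times\V^\circ$, on which the profiles are as close to $\varphi^*$ as we wish. In particular, the corresponding planes are not rotational.

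Let $\rho\ge0$ be a smooth function on $\R^J$ that is positive exactly on $\cO$, and set $\psi=(\rho(\Psi),\rho(\Psi)\Psi)$. This is a compactly supported Lipschitz map. It determines $\Psi$ wherever $\Psi\in\cO$.

\begin{lemma}\label{l-field}
For almost every $u\in D$ and every direction $w$, there is a compactly supported smooth vector field $X$ on $\V$ such that
$$\psi(u+sw,\iota+sX(\iota))=\psi(u,\iota)+o(s),\qquad\text{uniformly in }\iota .$$
\end{lemma}
\begin{proof}
Take an interior point $u$ for which $H=R_u\R^k$ is regular and $G=\Aut(H)$ is axis-free. Use a $G$-invariant inner product on $H$. The hyperplane at $u+sw$ is $H_{s\ell+O(s^2)}$ for some $\ell$.

Let $\Psi(u,\iota)\in\overline{2\cO}$ and $E_\iota=R_u\iota\R^2$. The subspace $\bigcap_{\gamma\in G}\gamma E_\iota$ is $G$-invariant. It is not a line, and it is not $E_\iota$, since otherwise $E_\iota$ would be rotational. So it is zero. By compactness, there are $\gamma_1,\dots,\gamma_m\in G$ such that $\bigcap_j\gamma_jE_\iota=0$ for all these $\iota$. Let $\Pi_j$ be the orthogonal projection of $H$ onto $(\gamma_jE_\iota)^\perp$. The vectors
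$$\ell_j(\iota)=\Pi_j(\Pi_1+\dots+\Pi_m)^{-1}\ell$$
depend smoothly on $\iota$, add up to $\ell$, and satisfy $\ell_j\perp\gamma_jE_\iota$.

Apply Lemma \ref{l-transport} to all $x\in E_\iota$ with these $\ell_j$. Both sums in (\ref{transport}) are linear in $x$. We obtain a parametrized plane in $H_{s\ell}$ whose profile is $\varphi_{u,\iota}+o(s)$. In the frame $R_{u+sw}$, it has the form $\iota+sX(\iota)+o(s)$ with $X$ smooth. Finally, multiply $X$ by a cutoff function equal to $1$ on a neighborhood of $\{\iota:\Psi(u,\iota)\in\overline\cO\}$. Outside this neighborhood, both values of $\psi$ vanish for small $s$.
\end{proof}

We have no control of the size of $X$ as $u$ varies. The next lemma shows that none is needed, if a small error is allowed.

\begin{lemma}\label{l-triv}
For every interior point $u_0\in D$ and every $\varepsilon>0$, there is a continuous map $\Theta:D\times\V\to\V$ such that $\Theta(u_0,\iota)=\iota$ and $|\psi(u_0,\Theta(u,\iota))-\psi(u,\iota)|\le\varepsilon$ for all $(u,\iota)$.
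\end{lemma}
\begin{proof}
We first show that for every segment $u_t$, $0\le t\le1$, in $D$ there is an isotopy $\theta_t$ of $\V$ with $\theta_0=\operatorname{id}$ and
\begin{equation}\label{isotopy}
|\psi(u_t,\theta_t\iota)-\psi(u_0,\iota)|\le\varepsilon\qquad\text{for all }t,\iota .
\end{equation}
Since $\psi$ is Lipschitz, we may perturb the segment, and so assume by Fubini's theorem that Lemma \ref{l-field} applies at almost all of its points. Let $\delta>0$. By Vitali's theorem, there are finitely many disjoint intervals $[t_i,t_i+s_i]$, covering $[0,1]$ up to measure $\delta$, and vector fields $X_i$ with the following property. For $0\le s\le s_i$, the map $\operatorname{id}+sX_i$ is a diffeomorphism, and the error in Lemma \ref{l-field} is at most $\delta s$. Put $\theta_{t_i+s}=(\operatorname{id}+sX_i)\circ\theta_{t_i}$ on these intervals, and keep $\theta_t$ constant on the gaps. The total error is $O(\delta)$, which proves (\ref{isotopy}).

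Now write the points of $D$ as $u(t,w)=u_0+t(w-u_0)$, with $w\in\partial D$. Triangulate $\partial D$ so finely that $\psi(u(t,w),\iota)$ varies by at most $\varepsilon$ as $w$ runs over a simplex. We define homeomorphisms $\Theta_{t,w}$ of $\V$, with $\Theta_{0,w}=\operatorname{id}$, by induction on the dimension of the simplex $\Delta$ containing $w$. Let $\theta_t$ satisfy (\ref{isotopy}) along the ray to one point of $\Delta$. Let $r=(r_1,r_2)$ be a retraction of $[0,1]\times\Delta$ onto $(\{0\}\times\Delta)\cup([0,1]\times\partial\Delta)$. Set
$$\Theta_{t,w}=\Theta_{r(t,w)}\circ\theta_{r_1(t,w)}\circ\theta_t^{-1}.$$
This agrees with the maps already defined. Using (\ref{isotopy}) twice and the fineness of the triangulation twice, we see that the error grows by at most $4\varepsilon$ at each stage. The final error is at most $4k\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

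\subsection{A degree identity}

For $y\in\R^2\setminus\{0\}$, define on $D\times\V^\circ$ the maps
$$e_y(u,\iota)=R_u\iota y,\qquad\hat e_y=e_y/|e_y|.$$
Let $S_\pm=\Sph^{n-1}\cap\{\pm x_n>0\}$. For a continuous differential $k$-form $\tau$ on $\Sph^{n-1}$, put
$$I(\tau)=\int_{S_+}\tau+(-1)^n\int_{S_-}\tau .$$
We write $\omega_d=\sum_{i=0}^d(-1)^ix_i\,dx_0\wedge\dots\widehat{dx_i}\dots\wedge dx_d$ on $\R^{d+1}$. Stokes' formula will be used for pullbacks under Lipschitz maps. This is justified by smooth approximation and the weak continuity of Jacobians: minors of the differentials converge weakly along a uniformly convergent sequence of maps with bounded Lipschitz constants (see \cite[Chapter 8]{Da}).

\begin{proposition}\label{p-degree}
Consider finitely many smooth functions $a_i$ on $\cO$, continuous $k$-forms $\tau_i$ on $\Sph^{n-1}$ and vectors $w_i\in\R^2\setminus\{0\}$. If
\begin{equation}\label{relation}
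\sum_ia_i(\Psi)\,\hat e_{w_i}^*\tau_i=0\qquad\text{on }\Psi^{-1}(\cO),
\end{equation}
then the function $a=\sum_iI(\tau_i)a_i$ vanishes somewhere in $\cO$.
\end{proposition}
\begin{proof}
{\it Step 1.} We claim that
\begin{equation}\label{hemi}
\int_D\hat e_y(\cdot,\iota)^*\tau=\pm I(\tau),
\end{equation}
with a sign independent of $y$, $\iota$ and $\tau$. With $v=\iota y/|\iota y|$, the map in question is $u\mapsto v-2\langle v,u\rangle u$. It sends the two open halves of $D$ separated by $v^\perp$ diffeomorphically onto $S_-$ and $S_+$. The reflection $\varrho$ in $v^\perp$ interchanges these halves, and our map intertwines $\varrho$ with $-\varrho$. So the two degrees differ by the factor $(-1)^n$. The sign does not depend on $v$, because $\Sph^{k-1}$ is connected.

{\it Step 2.} Let $r\ge1$ be the essential supremum of the rank of $d\Psi$ on $\Psi^{-1}(\cO)$. By Lemma \ref{l-field}, at almost every point of this set, the derivatives of $\Psi$ in $u$ lie in the image of its differential in $\iota$. After renumbering the coordinates, we can therefore choose an interior point $u_0$ with the following properties. On the part of $\V_0=\{u_0\}\times\V$ where $\Psi\in\cO$, the restriction of $\Psi$ has rank at most $r$ almost everywhere, and $\Psi'=(\Psi_1,\dots,\Psi_r)$ has rank $r$ on a set of positive measure. For $\chi\in C_c^\infty(\cO)$, put
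$$\eta_\chi=\chi(\Psi)\,d\Psi_1\wedge\dots\wedge d\Psi_r .$$
By the rank bound, $\eta_\chi$ is closed, both on $D\times\V$ and on $\V_0$.

Let $d=2k-r$. We claim that there are $\chi$ and a smooth map $\sigma$, from a neighborhood of $\Psi^{-1}(\supp\chi)$ in $D\times\V$ to $\Sph^d$, such that
\begin{equation}\label{nonzero}
\int_{\V_0}\eta_\chi\wedge\sigma^*\omega_d\ne0 .
\end{equation}

Choose $\chi_0$ with $\eta_{\chi_0}\ne0$ on $\V_0$. There is a smooth map $\phi=(\phi_0,\dots,\phi_d):\V_0\to\R^{d+1}$ with $\int\eta_{\chi_0}\wedge\phi_0\,d\phi_1\wedge\dots\wedge d\phi_d\ne0$; one can take suitable coordinates for $\phi_1,\dots,\phi_d$. By Stokes' formula, $\int\eta_{\chi_0}\wedge\phi^*\omega_d\ne0$. For $c\in\R^{d+1}$, let $\sigma_c=(\phi-c)/|\phi-c|$. By Newton's formula for the attraction of a ball, the integral of $\sigma_c^*\omega_d$ over all $c$ in a large centered ball converges absolutely, and it equals a positive multiple of $\phi^*\omega_d$ on the support of $\eta_{\chi_0}$. Hence, for a set of $c$ of positive measure, $\eta_{\chi_0}\wedge\sigma_c^*\omega_d$ is integrable and has nonzero integral.

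The locally Lipschitz map $(\Psi',\phi)$ sends the $2k$-dimensional space $\V_0$ onto a null subset of $\R^{2k+1}$. So we can choose $c$ as above for which the compact set
$$Z=\Psi'\big(\V_0\cap\Psi^{-1}(\overline\cO)\cap\{\phi=c\}\big)\subset\R^r$$
is null. By the coarea formula, $\eta_{\chi_0}$ vanishes almost everywhere on $\V_0\cap\Psi'^{-1}(Z)$. Multiply $\chi_0$ by a smooth function of the first $r$ variables that vanishes near $Z$ and equals $1$ outside a small neighborhood of $Z$. By dominated convergence, we get $\chi$ with $\int_{\V_0}\eta_\chi\wedge\sigma_c^*\omega_d\ne0$. Moreover, $\sigma_c$ is smooth on $\V_0\cap\Psi^{-1}(\cO')$ for an open neighborhood $\cO'\subset\cO$ of $\supp\chi$.

For small $\varepsilon$ in Lemma \ref{l-triv}, the map $\sigma_c\circ\Theta$ is defined and continuous near $\Psi^{-1}(\supp\chi)$, and it equals $\sigma_c$ on $\V_0$. Let $\sigma$ be a close smooth approximation of it. On $\V_0$ it is homotopic to $\sigma_c$, so (\ref{nonzero}) holds.

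{\it Step 3.} For a smooth function $g$ on $\cO$, let $\Xi_g=\eta_{g\chi}\wedge\sigma^*\omega_d$. This is a closed $2k$-form with compact support in $D\times\V^\circ$. Its integral $m(g)$ over $\{u\}\times\V$ is continuous in $u$, by the weak continuity of Jacobians, and so it is independent of $u$, by Stokes' formula. By (\ref{nonzero}), $m(1)\ne0$.

Let $\tau$ be smooth. The form $\hat e_y^*\tau$ is closed. Its pullback to $\partial D\times\V^\circ$ vanishes, since $\hat e_y$ maps this set into an equator. As $\V^\circ$ is connected, the relative de Rham group $H^k(D\times\V^\circ,\partial D\times\V^\circ)$ is one-dimensional. So (\ref{hemi}) gives
$$\hat e_y^*\tau=\pm I(\tau)\tau_D+d\beta,$$
where $\tau_D$ is a $k$-form on $D$ with integral $1$, and $\beta$ has zero pullback to the boundary. Therefore
$$\int_{D\times\V}\Xi_g\wedge\hat e_y^*\tau=\pm I(\tau)\,m(g),$$
with a fixed sign. By uniform approximation, this also holds for continuous $\tau$.

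Suppose that $a$ has no zero in $\cO$. Multiplying (\ref{relation}) by $\Xi_{1/a}$ and integrating, we get $0=\sum_iI(\tau_i)m(a_i/a)=m(1)$, a contradiction.
\end{proof}

\begin{proposition}\label{p-planes}
Let $n\ge4$ and suppose that $\Aut(H)$ is axis-free for almost every hyperplane $H$. Let $E$ be a plane that is not rotational.
\begin{enumerate}[i)]
\item The norm $N$ is Euclidean on $E$.
\item If $N=|\cdot|$ on $\R^n$, then $|x|^{2n}p(x)$ is a homogeneous polynomial on $E$.
\item Every nonempty open subset of $\Sph^{n-1}$ is met by parametrized planes whose profiles are arbitrarily close to a given profile $\varphi^*$ of $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\omega=\omega_{n-1}$ on $\R^n$. If $g$ is positively homogeneous of degree $-n$, then $\hat e_y^*(g\omega)=e_y^*(g\omega)$. Let $\varphi_+$ and $\varphi_-$ be the even and odd parts of $\varphi_{u,\iota}$. Their values at the points $y_j$ are linear functions of $\Psi$.

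If a continuous homogeneous function $F$ on $\R^2$ is not a homogeneous polynomial of degree $d$, then for large $J$ there are numbers $\mu_j$ such that $\sum\mu_jF(y_j)\ne0$, while this sum vanishes for all such polynomials. Otherwise, $F$ would agree with such polynomials on arbitrarily fine nets, and these would converge to $F$.

$(i)$ Let $d\in\{2n,2n+2\}$ and $\tau=x_n^{d-n}N^{-d}\omega$. Then $I(\tau)=2\int_{S_+}\tau\ne0$, and
$$\varphi_+(y)^d\,\hat e_y^*\tau=e_y^*(x_n^{d-n}\omega).$$
At each point of $D\times\V^\circ$, the right side is a homogeneous polynomial of degree $d$ in $y$. Suppose that $F=(\varphi_+^*)^d$ is not such a polynomial, and choose $\mu_j$ as above. Then $\sum\mu_j\varphi_+(y_j)^d\hat e_{y_j}^*\tau=0$, while $\sum\mu_j\varphi_+(y_j)^dI(\tau)$, as a function of $\Psi$, has no zero in a small ball $\cO$. This contradicts Proposition \ref{p-degree}. So $N^{2n}$ and $N^{2n+2}$ are polynomials on $E$. Then $N^2$ is a rational function whose $n$-th power is a polynomial, so it is a quadratic form.

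$(ii)$ Let $\tau_0=x_n^n|x|^{-2n}\omega$ and $\tau_1=p(x)|x|^{-1}\tau_0$. Then $I(\tau_0)\ne0$, and $I(\tau_1)=0$ because $p$ is odd. We have
$$\varphi_+(y)^{2n+1}\,\hat e_y^*\tau_1-\varphi_-(y)\varphi_+(y)^{2n}\,\hat e_y^*\tau_0=\big(p(e_y)-\varphi_-(y)\big)\,e_y^*(x_n^n\omega).$$
Since $p(e_y)-\varphi_-(y)$ is linear in $y$, the right side is a homogeneous polynomial of degree $2n+1$ in $y$. As in $(i)$, so is $\varphi_-^*(\varphi_+^*)^{2n}$. This proves $(ii)$.

$(iii)$ Take $\tau$ supported in the given open set, with $I(\tau)\ne0$. By Proposition \ref{p-degree}, the form $\hat e_{y_1}^*\tau$ does not vanish identically on $\Psi^{-1}(\cO)$, however large $J$ and small $\cO$ are.
\end{proof}

\section{Reduction to polynomials}

We first make Lemma \ref{l-transport} explicit for $n=3$. Let $H$ be a regular rotational plane. Identify it with $\C$ so that $G=\Aut(H)$ is orthogonal, and let $q\ge3$ be such that $G$ contains the $q$-th roots of unity $\gamma$. For $z\ne0$, the vectors
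$$\ell_\gamma=\frac1q\big(\ell-\bar\ell\gamma^2z/\bar z\big)$$
add up to $\ell$ and satisfy $\ell_\gamma\perp\gamma z$. Write $A_\ell z=(a_1\ell+a_2\bar\ell)z+(a_3\ell+a_4\bar\ell)\bar z$ and $b_\ell=b_1\ell+b_2\bar\ell$. Then
\begin{align*}
\sum_\gamma\gamma^{-1}A_{\ell_\gamma}\gamma z&=(a_1\ell+a_2\bar\ell-a_3\bar\ell)z-a_4\ell\,\frac{\bar z^2}{z}\cdot\frac1q\sum_\gamma\gamma^{-4},\\
\sum_\gamma\langle b_{\ell_\gamma},\gamma z\rangle&=-\re\Big(b_2\ell\,\frac{\bar z^2}{z}\cdot\frac1q\sum_\gamma\gamma^{-3}\Big).
\end{align*}
Hence, for each $\ell$ there are $\alpha,\beta,\beta'\in\C$ such that, uniformly for $|z|=1$,
\begin{equation}\label{planar}
f_{s\ell}\big(z+s\alpha z+s\beta\bar z^2/z\big)=f_0(z)+s\re(\beta'\bar z^2/z)+o(s).
\end{equation}
Here $\beta=0$ unless $q=4$. If $h$ is even, then $t_\ell=0$, and so $\beta'=0$.

We regard the oriented planes in $\R^3$ as the tangent planes of $\Sph^2$. For any continuous choice of complex structures on them, compatible with the orientation, the $m$-th tensor power of this complex line bundle has Euler number $2m$. So for $m\ne0$ it has no nowhere vanishing continuous section.

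\begin{proposition}\label{p-quartic}
Let $n\ge3$ and let $h$ be a norm. If $\Aut(H)$ is axis-free for almost every hyperplane $H$, then $h^4$ is a quartic form.
\end{proposition}
\begin{proof}
All planes are rotational. For $n=3$ this holds because the condition is closed. For $n\ge4$ it follows from Proposition \ref{p-planes} $(i)$, since a Euclidean plane is rotational. We may thus restrict to $3$-dimensional subspaces and assume that $n=3$.

Give each oriented plane $H$ the complex structure defined by the quadratic form $x\mapsto\int_{K|H}\langle\xi,x\rangle^2d\xi$. Define a positive, positively $1$-homogeneous function $g_H$ on $H\otimes_\C H$ by
$$g_H(x\otimes x)=h(x)^2 .$$
For two such functions, let $\operatorname{dist}(g,g')=\inf_B\sup|\log(g\circ B/g')|$, where $B$ runs over all {\it real} linear isomorphisms. This is a pseudometric, and the infimum is attained. The map $H\mapsto g_H$ is Lipschitz with respect to it.

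Let $H$ be regular. The quadratic form attached to $f_{s\ell}$ is $G$-invariant up to $o(s)$, so it is a multiple of $|z|^2$ up to $o(s)$. Thus $g_{H_{s\ell}}$ is at distance $o(s)$ from the function $z^2\mapsto f_{s\ell}(z)^2$. In terms of $w=z^2$, we have
$$\big(z+s\alpha z+s\beta\bar z^2/z\big)^2=w+2s\alpha w+2s\beta\bar w+O(s^2),$$
which is real linear in $w$ up to $O(s^2)$. So (\ref{planar}) gives $\operatorname{dist}(g_{H_{s\ell}},g_H)=o(s)$. For fixed $H_0$, the Lipschitz function $H\mapsto\operatorname{dist}(g_H,g_{H_0})$ therefore has zero derivative almost everywhere. Hence all $g_H$ are linearly equivalent to $g_{H_0}$.

Suppose that $g_{H_0}$ has only finitely many linear symmetries. By compactness, the linear equivalences from $g_{H_0}$ to $g_H$ then form a finite covering of $\Sph^2$. This covering has a section. Evaluating it at a fixed vector gives a nowhere vanishing section of the bundle $H\otimes_\C H$, which is impossible.

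So the symmetry group of $g_{H_0}$ is an infinite compact subgroup of $GL(2)$, and $g_{H_0}$ is a Euclidean norm. On every plane, $h(z)^4=g_H(z^2)^2$ is then a quadratic form in the real and imaginary parts of $z^2$. Hence $h^4$ is a quartic form.
\end{proof}

Next, let $N=|\cdot|$, so that all groups $\Aut(H)$ are orthogonal. For a plane $E$ and odd $m\ge3$, let $\lambda_m(E)$ be the modulus of the $m$-th Fourier coefficient of $p$ on the unit circle of $E$. It is a Lipschitz function of $E$.

\begin{proposition}\label{p-odd}
Suppose that $N=|\cdot|$.
\begin{enumerate}[i)]
\item If $n=3$ and $m\ge5$, then $d\lambda_m=0$ at almost every rotational plane.
\item If all planes are rotational, then $|x|^2p(x)$ is a cubic form.
\item If $n\ge4$ and $\Aut(H)$ is axis-free for almost every hyperplane, then $|x|^{2n}p(x)$ is a homogeneous polynomial.
\end{enumerate}
\end{proposition}
\begin{proof}
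$(i)$ Let $H$ be a regular rotational plane at which $\lambda_m$ is differentiable. If $-I\in\Aut(H)$, then $p$ is linear on $H$. So $\lambda_m$ attains its minimum $0$ at $H$, and $d\lambda_m=0$ there.

Otherwise $q$ is odd, and $\beta=0$ in (\ref{planar}). Consider the linear map $U_sz=L_{s\ell}((1+s\alpha)z)$ from $H$ to $H_{s\ell}$. The even part of (\ref{planar}) shows that $U_s$ is within $o(s)$ of a Euclidean isometry. The odd part shows that on the unit circle $p\circ U_s-p$ is, up to $o(s)$, a combination of harmonics of orders $1$ and $3$. Hence $\lambda_m(H_{s\ell})=\lambda_m(H)+o(s)$.

$(ii)$ By $(i)$, for $m\ge5$ the function $\lambda_m$ is constant on the planes of any $3$-dimensional subspace. The $m$-th Fourier coefficient is a continuous section of a nontrivial tensor power of the tangent bundle of $\Sph^2$. So it vanishes somewhere, and the constant is $0$. Thus $p$ has only harmonics of orders $1$ and $3$ on each great circle, and $|x|^2p$ is a cubic form on each plane.

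$(iii)$ Let $m>2n+1$. By Proposition \ref{p-planes} $(ii)$, $\lambda_m$ vanishes on the open set of planes that are not rotational. Together with $(i)$, this shows that $d\lambda_m=0$ almost everywhere within each $3$-dimensional subspace. We conclude as in $(ii)$.
\end{proof}

\section{Extremal planes and proofs of the main results}

In Sections 5.1--5.3 we assume that $n\ge4$ and that $\Aut(H)$ is axis-free for every hyperplane $H$.

\subsection{The second variation}

Let $\lambda$ be a continuous function on $G_{n,2}$ such that $\lambda(\gamma E)=\lambda(E)$ whenever $H$ is a hyperplane, $E\subset H$ and $\gamma\in\Aut(H)$. Let $\lambda_0$ be its maximum and $\cS$ the set of planes where it is attained. Assume that $\lambda$ is smooth near $\cS$.

For $E\in\cS$, choose a complex coordinate $z$ on $E$ in which $\Aut(E)$ is orthogonal, and a complement $Y$ of $E$. The planes near $E$ are
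$$E_b=\{(z,\,bz+\bar b\bar z):z\in\C\}\subset E\oplus Y,\qquad b\in Y_\C=Y\otimes\C .$$
Bilinear forms on $Y$ are extended complex bilinearly to $Y_\C$.

\begin{proposition}\label{p-hessian}
Suppose that
$$\lambda(E_b)=\lambda_0-Q(b,\bar b)+\re q(b,b)+O(|b|^3),$$
where $Q$ is a real inner product on $Y$ and $q$ is a complex symmetric bilinear form. Then $q=0$. In particular, $E$ is a nondegenerate maximum point, isolated in $\cS$.
\end{proposition}
\begin{proof}
{\it Step 1.} Let $H\supset E$ be a hyperplane and $G=\Aut(H)$. In this step, we use an inner product on $\R^n$ for which $G$ is orthogonal and $e$ is a unit normal to $H$. Every plane $F$ in the orbit $GE$ belongs to $\cS$. On the graph of a small linear map $\beta:F\to F^\perp$, the function $\lambda$ has the value $\lambda_0-\cH_F(\beta)+O(|\beta|^3)$, where $\cH_F\ge0$ is a quadratic form. For $\ell\in H$, put
$$\Lambda_F(\ell)=\min\{\cH_F(\beta):\ \langle\beta x,e\rangle=\langle\ell,x\rangle\text{ for all }x\in F\}.$$
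This is a nonnegative quadratic form in $\ell$, which depends only on the orthogonal projection of $\ell$ onto $F$. We claim that

\smallskip
\noindent$(*)$\quad{\it if $\Lambda_E\not\equiv0$, then some element of $G$ acts on $E$ as a rotation other than $\pm I$.}
\smallskip

By $G$-invariance, the restriction of $\cH_F$ to maps with values in $H$ has the same rank for all $F\in GE$. Hence $\Lambda_F$ is continuous in $F$, and for $|\ell|=1$ the minimizers can be chosen bounded. It follows that for every sufficiently large constant $c$, the maximum of $\lambda$ over the planes in $H_{s\ell}$ within distance $cs$ of $F$ is
$$\lambda_0-s^2\Lambda_F(\ell)+O(s^3)\qquad(s\to0^+),$$
uniformly in $F$. Let $\gamma\in G_{s\ell}$, in the notation of Lemma \ref{l-slice}. The map $L_{s\ell}\gamma L_{s\ell}^{-1}$ preserves $\lambda$, and it takes planes within $O(s)$ of $F$ to planes within $O(s)$ of $\gamma F$. Therefore
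\begin{equation}\label{Lambda}
\Lambda_{\gamma F}(\ell)=\Lambda_F(\ell)+O(s),\qquad\text{uniformly for }\gamma\in G_{s\ell}.
\end{equation}

Now choose $F\in GE$ and a unit vector $\ell$ maximizing $\Lambda_F(\ell)$, and let $M>0$ be the maximum. Then $\Lambda_{\gamma F}(\ell)\le M|\Pi_{\gamma F}\ell|^2$, where $\Pi$ denotes orthogonal projection. By (\ref{Lambda}), the whole orbit $G_{s\ell}\ell$ lies within $O(\sqrt s)$ of $F$.

Let $S$ be the Haar average of $\gamma\ell\otimes\gamma\ell$ over $G_{s\ell}$. This positive semidefinite operator has trace $1$, and its trace on $F^\perp$ is $O(s)$. It commutes with the axis-free group $G_{s\ell}$, so it has no simple eigenvalue. Consequently, for small $s$, its top eigenspace is a $G_{s\ell}$-invariant plane, which tends to $F$. Some element of $G_{s\ell}$ acts on this plane with determinant $1$ and trace in $[-1,1]$. A limit of these elements acts in the same way on $F$, and a conjugate of the limit does so on $E$. This proves $(*)$.

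{\it Step 2.} By the Autonne--Takagi factorization \cite[Section 4.4]{HJ}, there is a basis $b_j$ of $Y_\C$, orthonormal for the Hermitian form $Q(b,\bar b')$, with $q(b_i,b_j)=\sigma_j\delta_{ij}$ and $\sigma_j\ge0$. The form $Q(b,\bar b)-\re q(b,b)$ is nonnegative, and its null space $T$ lies in the real span of the $b_j$. Let $L$ be the real span of the vectors $ib_j$. It is orthogonal to $T$ with respect to $\re Q(b,\bar b')$.

Every unitary matrix is a product $O_1\Delta O_2$, with $O_1,O_2$ real orthogonal and $\Delta$ diagonal. Hence $L$ has an orthonormal basis of the form $e^{i\theta_j}v_j$, where $v_j$ is a $Q$-orthonormal basis of $Y$.

Fix $j$. Let $Y'$ be the $Q$-orthogonal complement of $v_j$ in $Y$, and let $H=E\oplus Y'$. The component of $bz+\bar b\bar z$ along $v_j$ is $2\re(Q(b,v_j)z)$. For $b\in T$ we have $\re(e^{-i\theta_j}Q(b,v_j))=0$. So not every linear function on $E$ arises in this way from an element of $T$, which means that $\Lambda_E\not\equiv0$.

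By $(*)$, some $\gamma\in\Aut(H)$ acts on $E$ as multiplication by a unimodular number $\kappa\ne\pm1$. Let $\gamma'$ be the induced map of $H/E\cong Y'$. Then $\gamma$ acts on the tangent vectors $b\in Y'_\C$ by $b\mapsto\kappa^{-1}\gamma'b$, and it preserves the Hessian of $\lambda$. As this action is complex linear, it preserves the Hermitian and the bilinear parts separately. So $\gamma'$ is $Q$-orthogonal and $q(\gamma'b,\gamma'b)=\kappa^2q(b,b)$. Taking traces over $Y'$ gives
$$\sum_{i\ne j}q(v_i,v_i)=0 .$$
This holds for every $j$, and $\dim Y\ge2$. Hence $q(v_j,v_j)=0$ for all $j$. Computing the trace of $q$ on $L$ in our two orthonormal bases, we find
$$-\sum_j\sigma_j=\sum_je^{2i\theta_j}q(v_j,v_j)=0 .$$
Thus $q=0$.
\end{proof}

We will also use the following consequence of Section 4.

\begin{lemma}\label{l-const}
Let $Y$ be a Euclidean space with $\dim Y\ge3$, and let $g$ be a smooth even function on its unit sphere. Suppose that on almost every hyperplane of $Y$, the function $g$ is invariant under an axis-free group of orthogonal maps. Then $g$ is constant.
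\end{lemma}
\begin{proof}
For small $t$, the function $|y|(1+tg(y/|y|))$ is a norm to which Proposition \ref{p-quartic} applies. Now use Lemma \ref{l-pencil}.
\end{proof}

\subsection{The even part}

\begin{proposition}\label{p-even}
The norm $N$ is Euclidean.
\end{proposition}
\begin{proof}
We may replace $h$ by $N$. By Proposition \ref{p-quartic}, $P=N^4$ is a convex quartic form. Let $\lambda(E)$ be the invariant (\ref{normal}) of $P|_E$. We suppose that its maximum $\lambda_0$ is positive and derive a contradiction.

{\it Step 1: normal form.} Let $E\in\cS$ and $P|_E=P_1=|z|^4+\lambda_0\re z^4$. By (\ref{dlambda}), the binary cubics $g$ with $d\lambda(lg)=0$ for all linear $l$ form a $2$-dimensional space. It contains the directional derivatives of $P_1$, so it consists of them. Since $E$ is a critical point of $\lambda$, the cubic $\partial_yP|_E$ belongs to this space for every $y\in\R^n$. Hence
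$$Y=\{y\in\R^n:\ \partial_yP|_E=0\}$$
is a complement of $E$. On $E\oplus Y$ we have
\begin{equation}\label{P}
P=P_1(z)+|z|^2Q_0(y,y)+\re\big(z^2q_0(y,y)\big)+\re\big(\bar zC(y)\big)+P_0(y),
\end{equation}
where $Q_0$ and $P_0$ are real, and $q_0$ and the cubic form $C$ are complex. Substituting $y=bz+\bar b\bar z$ and using (\ref{dlambda}), we get
$$\lambda(E_b)=\lambda_0-2\lambda_0Q_0(b,\bar b)+\re\,(q_0-\lambda_0\bar q_0)(b,b)+O(|b|^3),$$
where $\bar q_0$ has the conjugate coefficients.

{\it Step 2: $Q_0$ is positive definite.} Write $P(\cdot,\cdot,\cdot,\cdot)$ for the polarization of $P$. By convexity, $P(u,u,\cdot,\cdot)$ is positive semidefinite. Let $u^\circ$ be its kernel. Then $v\in u^\circ$ if and only if $u\in v^\circ$, and in that case $P(au+bv)=a^4P(u)+b^4P(v)$. The number $Q_0(y,y)$ is the mean of $6P(z,z,y,y)$ over $|z|=1$. So $Q_0\ge0$, and $Q_0(y,y)=0$ implies $E\subseteq y^\circ$. It suffices to show that $\dim u^\circ\le1$ for all $u\ne0$.

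Suppose that $\dim u^\circ\ge2$. Let $v$ be a point of $u^\circ\cap\{P=1\}$ farthest from the origin. The Hessian of $P|_{u^\circ}$ at $v$ is positive definite, so $u^\circ\cap v^\circ=0$. All planes spanned by $u$ and a vector of $u^\circ$ have $\lambda=1/3$, the largest possible value. So $\operatorname{span}\{u,v\}$ is a point of $\cS$ that is not isolated. But its form $Q_0$ is positive definite, since a null vector would lie in $u^\circ\cap v^\circ$. This contradicts Proposition \ref{p-hessian}.

{\it Step 3: the remaining terms.} Proposition \ref{p-hessian} now applies to every $E\in\cS$. It shows that $\cS$ is finite and that $q_0=0$, as $\lambda_0<1$. Fix $E\in\cS$ and write $Q_0(y,y)=|y|^2$.

For almost every hyperplane $Y'$ of $Y$, the hyperplane $H=E\oplus Y'$ contains no other member of $\cS$. Then $\Aut(H)$ preserves $E$ and, by the definition of $Y$, also $Y'$. Its action on $Y'$ is axis-free, so $\dim Y\ge3$. Its action on $E$ is orthogonal, so by (\ref{P}) it preserves $|y|$, $P_0$ and $|C|^2$ on $Y'$. By Lemma \ref{l-const},
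$$P_0=c|y|^4\quad(c>0),\qquad C\bar C=c'|y|^6 .$$
The polynomial $|y|^2$ is irreducible over $\C$, so $C=|y|^2l(y)$ with $l$ complex linear. Since $l$ has a nontrivial real zero, $c'=0$. Thus
$$P=P_1(z)+|z|^2|y|^2+c|y|^4 .$$
The finite set $\cS$ is invariant under $SO(Y)$, so $\cS=\{E\}$.

{\it Step 4: a tilted hyperplane.} Write $y=(y_1,y')$ in orthonormal coordinates. Fix a unimodular $\kappa\in\C$, put $l(z)=\re(\bar\kappa z)$, and let
$$H_s=\{y_1=s\,l(z)\}.$$
Since $E$ is the only maximum point and is nondegenerate, for small $s$ the function $\lambda$ has exactly one maximum point $E_s$ among the planes of $H_s$, and $E_s\to E$. This plane is invariant under $\Aut(H_s)$, which contains the map $y'\mapsto-y'$. So $E_s=H_s\cap\{y'=0\}$.

With $\varepsilon=s^2$, in the coordinates $(z,y')$ on $H_s$,
$$P=P_1+\varepsilon l^2|z|^2+c\varepsilon^2l^4+\big(|z|^2+2c\varepsilon l^2\big)|y'|^2+c|y'|^4 .$$
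The group $\Aut(H_s)$ also preserves the complement $\{z=0\}$, which consists of the vectors $y$ with $\partial_yP|_{E_s}=0$. So it preserves $|y'|$, and hence the quadratic form $|z|^2+2c\varepsilon l^2$. This form becomes a multiple of $|w|^2$ after a substitution
$$z=w+\delta\bar w,\qquad\delta=-\tfrac12c\varepsilon\kappa^2+O(\varepsilon^2).$$
As $\Aut(H_s)$ is axis-free, $P|_{E_s}$ is invariant under a rotation of $w$ other than $\pm I$. So its coefficient of $w^3\bar w$ vanishes. By (\ref{shear}), this coefficient is
$$\varepsilon\big[(\tfrac14-c)\bar\kappa^2-c\lambda_0\kappa^2\big]+O(\varepsilon^2).$$
The bracket must vanish for every unimodular $\kappa$. This is impossible, because $c\lambda_0>0$.
\end{proof}

\subsection{The odd part}

\begin{proposition}\label{p-linear}
If $N=|\cdot|$, then $p$ is linear.
\end{proposition}
\begin{proof}
Suppose not. By Proposition \ref{p-odd} $(iii)$, the restriction of $p$ to the sphere is a finite sum of spherical harmonics. Let $p_m$ be the harmonic polynomial of highest degree in this sum. Then $m\ge3$ is odd. We apply Section 5.1 to $\lambda=\lambda_m$.

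Let $E$ have the orthonormal basis $v_1,v_2$. Put $\zeta=(v_1-iv_2)/2$, so that the point of $E$ with coordinate $z$ is $z\zeta+\bar z\bar\zeta$. Then $\lambda(E)=|p_m(\zeta)|$. Since a nonzero harmonic polynomial is not divisible by $|x|^2$, we have $\lambda_0>0$.

Let $E\in\cS$ and $Y=E^\perp$. The complexification of $E_b$ contains a vector
$$\zeta_b=\zeta+b-\langle b,b\rangle\bar\zeta+O(|b|^3)$$
with $\langle\zeta_b,\zeta_b\rangle=0$, and
\begin{equation}\label{oddhess}
\lambda(E_b)=|p_m(\zeta_b)|\,(2|\zeta_b|^2)^{-m/2}=|p_m(\zeta_b)|\big(1-m|b|^2+O(|b|^3)\big).
\end{equation}
Up to $O(|b|^3)$, the number $p_m(\zeta_b)$ is a holomorphic polynomial in $b$. It has no linear term, because $E$ is critical. So Proposition \ref{p-hessian} applies. It shows that $\cS$ is finite and that this polynomial has no quadratic term either.

{\it The case $m\ge5$.} The function $\lambda^2$ is real analytic and not constant. Suppose that the set of rotational planes has nonempty interior. This interior contains a plane at which $d(\lambda^2)\ne0$. The tangent space of $G_{n,2}$ is spanned by directions that stay within $3$-dimensional subspaces. So $d\lambda\ne0$ on an open set of rotational planes in one such subspace, contrary to Proposition \ref{p-odd} $(i)$.

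Hence there are planes that are not rotational and have $\lambda$ arbitrarily close to $\lambda_0$. By Proposition \ref{p-planes} $(iii)$ and compactness, every closed spherical cap meets a member of $\cS$. This is impossible, since $\cS$ is finite.

{\it The case $m=3$.} Now $C=|x|^2p$ is a cubic form, which agrees with $p_3$ on the complex cone $\langle x,x\rangle=0$. Fix $E\in\cS$. By adding a linear function to $p$, we remove from $C$ all terms of the form $|z|^2$ times a linear function. After a rotation of $z$,
$$C=a\re z^3+\re\big(z^2l(y)\big)+\re\big(zq_0(y,y)\big)+C_0(y),\qquad a>0 .$$
Then $2p_3(\zeta_b)=a+l(b)+q_0(b,b)+O(|b|^3)$, so $l=0$ and $q_0=0$.

For almost every hyperplane $Y'$ of $Y$, the group $\Aut(E\oplus Y')$ preserves $E$, and hence $Y'$. So $\dim Y\ge3$. For $\gamma$ in this group, $C\circ\gamma-C$ is $|x|^2$ times a linear function. It has no terms of the form $|z|^2$ times a linear function, so it is zero. By Lemma \ref{l-const}, $C_0^2$ is constant on the unit sphere of $Y$. As $C_0$ is odd, it vanishes. Thus $C=a\re z^3$ and, as before, $\cS=\{E\}$.

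Let $H_s=\{y_1=s\re z\}$, with $s\ne0$ small. As in Step 4 above, $\Aut(H_s)$ preserves the plane $H_s\cap\{y'=0\}$. So it contains a map $\gamma$ that acts on this plane as a rotation, other than $\pm I$, for the form $|z|^2+s^2(\re z)^2$. The polynomial $C\circ\gamma-C$ is independent of $y'$ and divisible by $|x|^2$ on $H_s$, so it is zero. Hence $\gamma$ preserves $\re z^3$ and its Hessian determinant $-36|z|^2$. But a rotation other than $\pm I$ cannot preserve two quadratic forms that are not proportional. This contradiction completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-proj}]
$(i)$ Ellipsoids clearly have the property. Conversely, apply Propositions \ref{p-even} and \ref{p-linear} in each $(k+1)$-dimensional subspace, changing the inner product between the two steps. We find that $N$ is Euclidean and $p$ is linear on every such subspace, hence on $\R^n$. So $K$ is an ellipsoid.

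$(ii)$ If $h=P^{1/4}$, then every plane is rotational by (\ref{normal}). If $h=\sqrt Q+C/Q$, then on each plane, in a suitable complex coordinate, $h$ is the sum of $|z|+a\re z^3/|z|^2$ and a linear function. So $\Aut(E)$ contains a rotation of order $3$.

Conversely, suppose that all planes are rotational. Proposition \ref{p-quartic}, applied in $3$-dimensional subspaces, shows that $N^4$ is a quartic form. If $N=\sqrt Q$ is Euclidean, then $p=C/Q$ by Proposition \ref{p-odd} $(ii)$.

If $N$ is not Euclidean, the planes on which $N^4$ is a square form a proper algebraic subset of $G_{n,2}$. For every other plane $E$, the group $\Aut(E)$ is an axis-free subgroup of the group of a square. So it contains $-I$, and $p$ is linear on $E$. By continuity, $p$ is linear on all planes, hence on $\R^n$. A translation of $K$ removes it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sec}]
Sufficiency follows from (\ref{normal}). For necessity, put
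$$F_1(x)=\|x\|_K+\|-x\|_K,\qquad F_2(x)=\max\{\|x\|_K,\|-x\|_K\}.$$
For $t\ge0$, the norm $F_1+tF_2$ is invariant on $H$ under all linear symmetries of $K\cap H$. It is the support function of an origin-symmetric body to which Theorem \ref{thm-proj} applies. So its fourth power is a quartic form, and the norm is Euclidean if $k\ge3$.

By Lemma \ref{l-pencil}, $F_2/F_1$ is constant. The odd function $\|x\|_K-\|-x\|_K$ has a zero on the sphere, so the constant is $1/2$. Hence $K=-K$ and $\|\cdot\|_K=F_1/2$, which has the required form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Examples \ref{ex1} and \ref{ex2} show that $(i)$ implies $(ii)$. Assume $(ii)$, and apply Theorem \ref{thm-sec} to the unit balls of the $(k+1)$-dimensional subspaces. If $k\ge3$, all these subspaces are Euclidean. If $k=2$, the fourth power of the norm has the form (\ref{normal}) on each plane. There $\lambda=0$, since otherwise $G$ would be contained in the group of a square. In both cases the parallelogram law holds.
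\end{proof}

\end{document}
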